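\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\col}{col}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Spectral radius and chromatic number of graph powers:\\ a sharp Moore bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using a weighted norm for the non-backtracking matrix, we show that the maximum degree in the Moore bound can be replaced by the spectral radius. If $G$ is a connected graph with spectral radius $\lambda_1\ge 1+\sqrt3$ and $k\ge3$, then its $k$-th power has spectral radius at most $\lambda_1\sum_{i=0}^{k-1}(\lambda_1-1)^i$, with equality exactly when $G$ is regular of girth at least $2k+1$. The ceiling of the same quantity bounds the distance-$k$ chromatic number. This improves the recent bounds of Abiad, Coutinho, Kumar, Juliano and Tait, which are of order $\lambda_1^k$, by a factor exponential in $k$. For $2\le\lambda_1<1+\sqrt3$ we obtain the bound up to a factor of at most $3/2$. We also prove, with no restriction on $\lambda_1$, that a graph of diameter $k\ge3$ has at most $1+\lambda_1\sum_{i=0}^{k-1}(\lambda_1-1)^i$ vertices, with equality only for the cycle $C_{2k+1}$. Finally, we give applications to powers of line graphs and to the spectral analogue of Wegner's conjecture.
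\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. Joining every two vertices whose distance is at most $k$ produces the \emph{$k$-th power} $G^k$. Its chromatic and clique numbers are written $\chi_k(G)$ and $\omega_k(G)$; see \cite{Cranston} for a survey. The classical estimate for these parameters involves the polynomial
\[
M_k(r):=r\sum_{i=0}^{k-1}(r-1)^i .
\]
If $G$ has maximum degree $\Delta$, a breadth-first search shows that all degrees in $G^k$ are at most $M_k(\Delta)$. Hence $\chi_k(G)\le1+M_k(\Delta)$, and for graphs of diameter $k$ this is the \emph{Moore bound} on the number of vertices.

For irregular graphs one would like to use the spectral radius $\lambda_1=\lambda_1(G)$ instead, since it can be as small as $\sqrt\Delta$. Van Dam and Kooij \cite{vDK} treated graphs of diameter two, and Cioab\u{a}, van Dam, Koolen and Lee \cite{CvDKL} showed that a graph of diameter $k$ has at most $1+\lambda_1^k$ vertices. Miao and Fan \cite{MF} proved that $\lambda_1(G^k)\le\lambda_1^k$, and therefore $\chi_k(G)\le1+\lambda_1^k$. The best general estimate we know of is due to Abiad, Coutinho, Kumar, Juliano and Tait \cite{ACKJT}, who for $k\ge3$ subtracted $\delta(\lambda_1^{k-2}-1)/(\lambda_1-1)$ from both bounds, where $\delta$ is the minimum degree. For fixed $k$ and large $\lambda_1$, the leading term $\lambda_1^k$ is correct by a construction of Cames van Batenburg and Korsky \cite{CK}. As functions of $k$, however, these bounds grow like $\lambda_1^k$, while the Moore bound grows like $(\Delta-1)^k$. They are therefore much weaker than the degree bound on nearly regular graphs.

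Two difficulties arise in removing this loss. First, a single vertex of $G^k$ can have degree far above $M_k(\lambda_1)$. A tree of maximum degree $\Delta\ge2$ has $\lambda_1<2\sqrt{\Delta-1}$, yet its $k$-th power may contain a vertex of degree $M_k(\Delta)$. Second, the Moore bound does not hold one distance at a time. In a star with at least two leaves, the matrix recording the pairs at distance two has largest eigenvalue $\lambda_1^2-1$, which exceeds $\lambda_1(\lambda_1-1)$.

In this paper, we prove that nevertheless
\begin{equation}\label{eq:main}
\lambda_1(G^k)\le M_k(\lambda_1(G))\qquad\text{whenever }\lambda_1(G)\ge1+\sqrt3 .
\end{equation}
The proof has one ingredient for each difficulty. We use the Perron vector of $G$ to weight the arcs so that a non-backtracking step has norm at most $\lambda_1-1$. We then estimate walks of two consecutive lengths together, by means of an exact quadratic identity.

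Section~\ref{sec:radius} contains the eigenvalue estimates. Theorem~\ref{thm:mindeg} has no hypothesis on $\lambda_1$ and already lowers the exponential rate to $\lambda_1-1$. Our main result, Theorem~\ref{thm:main}, establishes \eqref{eq:main} and characterises equality. For $2\le\lambda_1<1+\sqrt3$ we prove \eqref{eq:main} only up to the factor $1+1/\lambda_1$, and the exact inequality in that range is left open. The section ends with a bound for powers of line graphs.

In Section~\ref{sec:upper} we deduce that $\chi_k(G)\le\lceil M_k(\lambda_1)\rceil$ for $k\ge3$ and $\lambda_1\ge1+\sqrt3$. We also show that the Moore bound on the order of a graph holds with $\lambda_1$ in place of $\Delta$, for all values of $\lambda_1$. Section~\ref{sec:wegner} applies the colouring bound to the spectral form of Wegner's conjecture posed in \cite{ACKJT}.

\section{Notation and background}

Unless stated otherwise, $G$ is a connected graph of order $n\ge3$. Its minimum degree, maximum degree and girth are $\delta(G)$, $\Delta(G)$ and $g(G)$, and its line graph is $L(G)$. We write $A=A(G)$, $D$ and $\mathcal L=D-A$ for the adjacency, degree and Laplacian matrices, and $q_1(G)$ for the largest eigenvalue of $D+A$. Inequalities between matrices are entrywise, $\|\cdot\|$ is the Euclidean norm, and $\one$ is the all-ones vector. In calculations we abbreviate
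\[
\lambda:=\lambda_1(G),\qquad \mu:=\lambda-1>0 .
\]

An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices. A sum $\sum_{(u,v)}$ runs over all arcs, whereas $\sum_{uv\in E(G)}$ counts each edge once. The \emph{non-backtracking matrix} $B$ acts on real functions on the arcs by
\[
(Bf)(u,v):=\sum_{s\sim v,\ s\ne u}f(v,s).
\]
Let $W_m$ be the matrix whose $(u,v)$-entry is the number of non-backtracking walks of length $m$ from $u$ to $v$. Thus $W_1=A$ and $W_2=A^2-D$. Shortest paths do not backtrack, so
\begin{equation}\label{eq:domination}
A(G^k)\le W_1+\dots+W_k .
\end{equation}
For $\y\in\mathbb R^{V(G)}$, define a function on the arcs by $\hat y(u,v):=y_v$. Sorting walks by their first arc gives
\begin{equation}\label{eq:walks}
\y^\top W_m\y=\sum_{(u,v)}\hat y(v,u)\,(B^{m-1}\hat y)(u,v)\qquad(m\ge1).
\end{equation}

Let $\x$ be the positive unit Perron vector of $A$. For an arc $(u,v)$, put
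\[
t_{uv}:=\frac{x_v}{x_u},\qquad \tau_{uv}:=t_{uv}+t_{vu}.
\]
Then
\begin{equation}\label{eq:t}
\sum_{v\sim u}t_{uv}=\lambda,\qquad t_{uv}t_{vu}=1,\qquad 2\le\tau_{uv}\le\lambda+\frac1\lambda .
\end{equation}
The first relation is the eigenvalue equation. The last holds because the first two force $1/\lambda\le t_{uv}\le\lambda$.

A $d$-regular graph of diameter $k$ and order $1+M_k(d)$ is a \emph{Moore graph}. Bannai and Ito \cite{BI} and Damerell \cite{Damerell} proved that there is no Moore graph with $d\ge3$ and $k\ge3$.

\section{Spectral radius of graph powers}\label{sec:radius}

We first record the estimate to be improved, which sharpens the inequality $\lambda_1(G^k)\le\lambda_1^k$ of Miao and Fan \cite{MF}.

\begin{theorem}[\cite{ACKJT}]\label{thm:old}
If $G$ is connected of order $n\ge4$ and $k\ge3$, then
\[
\lambda_1(G^k)\le\lambda_1^k-\delta(G)\frac{\lambda_1^{k-2}-1}{\lambda_1-1}.
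\]
\end{theorem}

The idea of controlling a graph power through powers of $B$ is taken from the treatment of line graphs in \cite{ACKJT}. There, each step costs the numerical radius of $B$, which is $(q_1(G)-2)/2$ and can be of order $\lambda_1^2$. Bounds for the spectral radius of $B$ in terms of $\lambda_1$ appear in \cite{GK}, but $B$ is in general not normal and we need a norm estimate. We obtain one by a weighted Cauchy--Schwarz argument, in the manner of Schur's test. Define
\[
w_{uv}:=\lambda t_{vu}-1=\frac{\lambda-t_{uv}}{t_{uv}},
\qquad
N(f):=\sum_{(u,v)}w_{uv}\,f(u,v)^2 .
\]
By \eqref{eq:t}, we have $w_{uv}\ge0$, with equality only if $\deg(u)=1$. Moreover,
\begin{equation}\label{eq:ww}
w_{uv}w_{vu}=\lambda^2+1-\lambda\tau_{uv}\le\mu^2 .
\end{equation}
Since $\sum_{u\sim v}w_{uv}=\lambda^2-\deg(v)$ for each vertex $v$, we also have
\begin{equation}\label{eq:Ny}
N(\hat y)=\lambda^2\|\y\|^2-\y^\top D\y .
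\end{equation}

\begin{lemma}\label{lem:norm}
Let $f$ and $h$ be real functions on the arcs of $G$. Then $N(Bh)\le\mu^2N(h)$, and for every $i\ge1$,
\[
\sum_{(u,v)}f(v,u)\,(B^ih)(u,v)\le\mu^{i-1}\sqrt{N(f)N(h)} .
\]
\end{lemma}

\begin{proof}
Fix a vertex $v$ of degree at least $2$. For $u\sim v$, the Cauchy--Schwarz inequality and \eqref{eq:t} give
\[
(Bh)(u,v)^2\le(\lambda-t_{vu})\sum_{s\sim v,\ s\ne u}\frac{h(v,s)^2}{t_{vs}} .
\]
Divide by $w_{vu}=(\lambda-t_{vu})/t_{vu}>0$ and sum over $u$ to get
\[
\sum_{u\sim v}\frac{(Bh)(u,v)^2}{w_{vu}}
\le\sum_{s\sim v}\frac{h(v,s)^2}{t_{vs}}\sum_{u\sim v,\ u\ne s}t_{vu}
=\sum_{s\sim v}w_{vs}\,h(v,s)^2 .
\]
Summing over $v$ yields
\begin{equation}\label{eq:dual}
\sum_{(u,v):\ \deg(v)\ge2}\frac{(Bh)(u,v)^2}{w_{vu}}\le N(h).
\end{equation}
The function $Bh$ vanishes on the arcs omitted from this sum. On the remaining arcs, $w_{uv}\le\mu^2/w_{vu}$ by \eqref{eq:ww}. Hence $N(Bh)\le\mu^2N(h)$.

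By Cauchy--Schwarz with weights $w_{vu}$, inequality \eqref{eq:dual} also gives the second assertion for $i=1$. For general $i$, apply this case to $B^{i-1}h$ and use $N(B^{i-1}h)\le\mu^{2i-2}N(h)$.
\end{proof}

Walks of length one and two are handled as in \cite{MF}. Since $\mathcal L$ is positive semidefinite,
\begin{equation}\label{eq:short}
\y^\top W_1\y\le\lambda\|\y\|^2,\qquad
\y^\top(W_1+W_2)\y=\|A\y\|^2-\y^\top\mathcal L\y\le\lambda^2\|\y\|^2 .
\end{equation}
This is enough to reach the correct exponential rate.

\begin{theorem}\label{thm:mindeg}
Let $G$ be a connected graph of order $n\ge3$ and let $k\ge2$. Then
\[
\lambda_1(G^k)\le\lambda_1^2+\bigl(\lambda_1^2-\delta(G)\bigr)\sum_{i=1}^{k-2}(\lambda_1-1)^i .
\]
\end{theorem}

\begin{proof}
Let $\y$ be the unit Perron vector of $G^k$. For $m\ge3$, we obtain from \eqref{eq:walks}, Lemma~\ref{lem:norm} and \eqref{eq:Ny} that
\[
\y^\top W_m\y\le\mu^{m-2}N(\hat y)\le\mu^{m-2}\bigl(\lambda^2-\delta(G)\bigr).
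\]
As $\y$ is nonnegative, the theorem follows from \eqref{eq:domination} and \eqref{eq:short}.
\end{proof}

Write $S_k$ and $U_k$ for the bounds in Theorems~\ref{thm:old} and~\ref{thm:mindeg}, and let $\delta=\delta(G)$. Both expressions equal $\lambda^2$ at $k=2$, and for $k\ge3$,
\[
S_k=\lambda S_{k-1}-\delta,\qquad
U_k=\mu U_{k-1}+\lambda^2-\mu\delta\le\lambda U_{k-1}-\mu\delta .
\]
So for $k\ge3$ we have $U_k\le S_k$ when $\lambda\ge2$, and $U_k<S_k$ when $\lambda>2$.

Replacing $\delta$ by $\lambda$ in $U_k$ gives exactly $M_k(\lambda)$. Since $1\le\delta\le\lambda$, it follows that
\begin{equation}\label{eq:factor}
M_k(\lambda)\le U_k\le\Bigl(1+\frac1\lambda\Bigr)M_k(\lambda).
\end{equation}
To remove the remaining factor, we treat the lengths $m$ and $m+1$ together. For all $m$, this leads to the same quadratic form
\[
\Phi(\y):=2\lambda^3\mu\|\y\|^2-\lambda^2N(\hat y)-N(\hat y+B\hat y).
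\]

\begin{lemma}\label{lem:pairs}
Let $k\ge3$ and put $c_k:=\frac1{2\lambda}\sum_{j=0}^{\lfloor(k-3)/2\rfloor}\mu^{k-3-2j}>0$. Every nonnegative $\y\in\mathbb R^{V(G)}$ satisfies
\[
\y^\top A(G^k)\y\le M_k(\lambda)\|\y\|^2-c_k\Phi(\y).
\]
\end{lemma}

\begin{proof}
Let $m\ge2$. Apply Lemma~\ref{lem:norm} with $f=\hat y$, $h=\hat y+B\hat y$ and $i=m-1$. By \eqref{eq:walks} and the AM--GM inequality,
\begin{align*}
\y^\top(W_m+W_{m+1})\y
&\le\mu^{m-2}\sqrt{N(\hat y)\,N(\hat y+B\hat y)}\\
&\le\frac{\mu^{m-2}}{2\lambda}\Bigl(\lambda^2N(\hat y)+N(\hat y+B\hat y)\Bigr)\\
&=\bigl(\lambda\mu^{m-1}+\lambda\mu^{m}\bigr)\|\y\|^2-\frac{\mu^{m-2}}{2\lambda}\Phi(\y),
\end{align*}
where the last line uses $1+\mu=\lambda$. Split $\{1,\dots,k\}$ into the blocks $\{1\},\{2,3\},\dots,\{k-1,k\}$ if $k$ is odd, and into $\{1,2\},\{3,4\},\dots,\{k-1,k\}$ if $k$ is even. In \eqref{eq:domination}, estimate the first block by \eqref{eq:short}, noting that $\lambda^2=\lambda+\lambda\mu$, and every other block by the inequality above. Adding these estimates proves the lemma.
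\end{proof}

The sign of $\Phi$ can be read off from the next identity, which is the key step of the paper.

\begin{lemma}\label{lem:identity}
Let $\y\in\mathbb R^{V(G)}$ and $\z:=A\y$. For each arc $(u,v)$, put
\[
\xi_{uv}:=t_{uv}z_u-\lambda y_v,\qquad \eta_{uv}:=y_u+z_u-(\lambda+1)y_v .
\]
Then $\sum_{v\sim u}\xi_{uv}=0$ for every vertex $u$, and
\begin{equation}\label{eq:identity}
\Phi(\y)=\sum_{(u,v)}\left((\lambda-2)\frac{\xi_{uv}^2}{t_{uv}}-\frac{2\lambda}{\lambda+1}\xi_{uv}\eta_{uv}+\eta_{uv}^2\right)
+\lambda\sum_{uv\in E(G)}(2\mu-\tau_{uv})(y_u-y_v)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:t}, we have $\sum_{v\sim u}\xi_{uv}=\lambda z_u-\lambda z_u=0$. Set
\[
\ell:=\sum_{uv\in E(G)}(y_u-y_v)^2=-\sum_{(u,v)}y_v(y_u-y_v),
\qquad
\ell_\tau:=\sum_{uv\in E(G)}\tau_{uv}(y_u-y_v)^2,
\]
and let
\[
h_{uv}:=(\hat y+B\hat y)(v,u)=z_u+y_u-y_v .
\]
The arc $(v,u)$ has weight $w_{vu}=\lambda t_{uv}-1$. Together with \eqref{eq:Ny}, this gives
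\begin{equation}\label{eq:step1}
\Phi(\y)=\lambda^3(\lambda-2)\|\y\|^2+\Bigl(\lambda^2\,\y^\top D\y+\sum_{(u,v)}h_{uv}^2\Bigr)-\lambda\sum_{(u,v)}t_{uv}h_{uv}^2 .
\end{equation}
We rewrite the last two terms in turn.

We have $\eta_{uv}=h_{uv}-\lambda y_v$, as well as $\sum_{(u,v)}y_v^2=\y^\top D\y$ and $\sum_{(u,v)}h_{uv}y_v=\|\z\|^2-\ell$. Expanding $\eta_{uv}^2$ therefore gives
\begin{equation}\label{eq:step2}
\lambda^2\,\y^\top D\y+\sum_{(u,v)}h_{uv}^2=\sum_{(u,v)}\eta_{uv}^2+2\lambda\bigl(\|\z\|^2-\ell\bigr).
\end{equation}

Next, $\eta_{uv}-(\lambda+1)(y_u-y_v)=z_u-\lambda y_u$ does not depend on $v$. Since $\sum_{v\sim u}\xi_{uv}=0$, it follows that
\begin{equation}\label{eq:cross}
\sum_{(u,v)}\xi_{uv}\eta_{uv}=(\lambda+1)\sum_{(u,v)}\xi_{uv}(y_u-y_v).
\end{equation}
Expand $h_{uv}^2=(z_u+(y_u-y_v))^2$ and substitute $t_{uv}z_u=\xi_{uv}+\lambda y_v$ in the mixed term. We obtain
\begin{align}
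\sum_{(u,v)}t_{uv}h_{uv}^2
&=\lambda\|\z\|^2+2\sum_{(u,v)}(\xi_{uv}+\lambda y_v)(y_u-y_v)+\ell_\tau\notag\\
&=\lambda\|\z\|^2+\frac2{\lambda+1}\sum_{(u,v)}\xi_{uv}\eta_{uv}-2\lambda\ell+\ell_\tau .\label{eq:step3}
\end{align}

Inserting \eqref{eq:step2} and \eqref{eq:step3} into \eqref{eq:step1}, we find
\[
\Phi(\y)=\lambda(\lambda-2)\bigl(\lambda^2\|\y\|^2-\|\z\|^2\bigr)
-\frac{2\lambda}{\lambda+1}\sum_{(u,v)}\xi_{uv}\eta_{uv}
+\sum_{(u,v)}\eta_{uv}^2+\lambda(2\mu\ell-\ell_\tau).
\]
This is \eqref{eq:identity}, because by \eqref{eq:t},
\[
\sum_{(u,v)}\frac{\xi_{uv}^2}{t_{uv}}
=\sum_{(u,v)}\bigl(t_{uv}z_u^2-2\lambda z_uy_v+\lambda^2t_{vu}y_v^2\bigr)
=\lambda\bigl(\lambda^2\|\y\|^2-\|\z\|^2\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:positive}
The form $\Phi$ has the following properties.
\begin{enumerate}[$(i)$]
\item If $\lambda\ge1+\sqrt3$, then $\Phi(\y)\ge\y^\top\mathcal L\y$ for all $\y\in\mathbb R^{V(G)}$.
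\item If $\lambda\ge2$, then $\Phi(\one)\ge\sum_{u\in V(G)}\deg(u)\bigl(\deg(u)-\lambda\bigr)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, fix a vertex $u$. The numbers $\xi_{uv}$ with $v\sim u$ sum to zero, so each has absolute value at most $\frac12\sum_{v\sim u}|\xi_{uv}|$. With Cauchy--Schwarz and \eqref{eq:t}, this gives
\[
\sum_{v\sim u}\xi_{uv}^2\le\frac12\Bigl(\sum_{v\sim u}|\xi_{uv}|\Bigr)^2\le\frac\lambda2\sum_{v\sim u}\frac{\xi_{uv}^2}{t_{uv}} .
\]
Also, $\eta^2-\frac{2\lambda}{\lambda+1}\xi\eta\ge-\frac{\lambda^2}{(\lambda+1)^2}\xi^2$ for all real $\xi$ and $\eta$. Hence the first sum in \eqref{eq:identity} is at least
\[
\left(\lambda-2-\frac{\lambda^3}{2(\lambda+1)^2}\right)\sum_{(u,v)}\frac{\xi_{uv}^2}{t_{uv}}
=\frac{(\lambda+2)(\lambda^2-2\lambda-2)}{2(\lambda+1)^2}\sum_{(u,v)}\frac{\xi_{uv}^2}{t_{uv}} .
\]
This is nonnegative, since $\lambda\ge1+\sqrt3$ implies $\lambda^2-2\lambda-2\ge0$. In the second sum, \eqref{eq:t} gives
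\[
\lambda(2\mu-\tau_{uv})\ge\lambda^2-2\lambda-1\ge1,
\]
and $(i)$ follows.

For $(ii)$, take $\y=\one$. Then $\eta_{uv}=\deg(u)-\lambda$, the mixed terms in \eqref{eq:identity} sum to zero by \eqref{eq:cross}, and the sum over edges vanishes. The terms $(\lambda-2)\xi_{uv}^2/t_{uv}$ are nonnegative, so $\Phi(\one)\ge\sum_{(u,v)}\eta_{uv}^2$, as required.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and let $G$ be a connected graph with $\lambda_1\ge1+\sqrt3$. Then
\[
\lambda_1(G^k)\le M_k(\lambda_1)=\lambda_1\,\frac{(\lambda_1-1)^k-1}{\lambda_1-2}.
\]
The bound is attained if and only if $G$ is regular and $g(G)\ge2k+1$.
\end{theorem}

\begin{proof}
Let $\y$ be the unit Perron vector of $G^k$. Lemmas~\ref{lem:pairs} and~\ref{lem:positive}$(i)$ give
\[
\lambda_1(G^k)\le M_k(\lambda)-c_k\Phi(\y)\le M_k(\lambda)-c_k\,\y^\top\mathcal L\y\le M_k(\lambda).
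\]
If $\lambda_1(G^k)=M_k(\lambda)$, then $\Phi(\y)=\y^\top\mathcal L\y=0$. As $G$ is connected, $\y$ is a multiple of $\one$. So $\Phi(\one)=0$, and $G$ is regular by Lemma~\ref{lem:positive}$(ii)$.

Now suppose that $G$ is $d$-regular, so that $\lambda=d$. Exactly $1+M_k(d)$ non-backtracking walks of length at most $k$ start at each vertex, counting the trivial walk. Thus the connected graph $G^k$ has maximum degree at most $M_k(d)$, and its spectral radius equals $M_k(d)$ precisely when it is $M_k(d)$-regular. This happens if and only if, for every starting vertex, these walks have distinct endpoints. Equivalently, $G$ has no cycle of length at most $2k$.
\end{proof}

Regular graphs of any degree $d\ge3$ and arbitrarily large girth exist, so Theorem~\ref{thm:main} is sharp for every $k\ge3$ and every integer value $\lambda_1\ge3$. For fixed $\lambda_1$, it improves Theorem~\ref{thm:old} by a factor of order $(\lambda_1/(\lambda_1-1))^k$. For fixed $k$, the bound of Theorem~\ref{thm:old} is $\lambda_1^k-O(\lambda_1^{k-2})$, whereas
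\begin{equation}\label{eq:expansion}
M_k(\lambda_1)=\lambda_1^k-(k-2)\lambda_1^{k-1}+O(\lambda_1^{k-2}).
\end{equation}

Our proof does need a lower bound on $\lambda_1$. The tree with two adjacent vertices of degree $3$ and four leaves has $\lambda_1=2$, and the indicator vector $\y$ of two leaves with a common neighbour has $\Phi(\y)=-2$. We expect the theorem itself to extend, but in the following range we have proved it only up to the factor in \eqref{eq:factor}.

\begin{conjecture}
Theorem~\ref{thm:main} also holds when $2\le\lambda_1<1+\sqrt3$.
\end{conjecture}

We next turn to line graphs, for which it is shown in \cite{ACKJT} that
\begin{equation}\label{eq:oldline}
\lambda_1(L(G)^k)\le2\sum_{i=1}^k\left(\frac{q_1(G)-2}{2}\right)^i .
\end{equation}
Lemma~\ref{lem:norm} brings the exponential rate down to $\lambda_1-1$ here as well.

\begin{theorem}\label{thm:line}
Let $G$ be a connected graph of order $n\ge3$ and let $k\ge1$. Then
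\[
\lambda_1(L(G)^k)\le(\lambda_1^2-1)\sum_{i=0}^{k-1}(\lambda_1-1)^i .
\]
\end{theorem}

\begin{proof}
Let $\y\in\mathbb R^{E(G)}$ be the unit Perron vector of $L(G)^k$, and set $f(u,v)=f(v,u):=y_{uv}$. By \eqref{eq:t},
\[
N(f)=\sum_{uv\in E(G)}(\lambda\tau_{uv}-2)\,y_{uv}^2\le\lambda^2-1 .
\]
As observed in \cite{ACKJT}, two edges at distance $i$ in $L(G)$ are the first and last edges of a non-backtracking walk of length $i+1$ in $G$. Hence, by Lemma~\ref{lem:norm},
\[
\lambda_1(L(G)^k)\le\sum_{i=1}^k\sum_{(u,v)}f(v,u)\,(B^if)(u,v)\le N(f)\sum_{i=1}^k\mu^{i-1}.\qedhere
\]
\end{proof}

If $G$ is irregular, then $q_1(G)\ge\x^\top(D+A)\x=2\lambda_1+\x^\top\mathcal L\x>2\lambda_1$. So for each connected irregular graph with $\lambda_1\ge2$, the bound in Theorem~\ref{thm:line} is exponentially smaller than \eqref{eq:oldline} as $k\to\infty$. For regular graphs, \eqref{eq:oldline} remains the better estimate.

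\section{Upper bounds}\label{sec:upper}

\subsection{Wilf-type upper bound for graph powers}

We pass from eigenvalues to colourings with the following classical result.

\begin{theorem}[Wilf \cite{Wilf}]\label{thm:wilf}
A connected graph $H$ satisfies $\chi(H)\le1+\lambda_1(H)$, and the inequality is strict unless $H$ is complete or an odd cycle.
\end{theorem}

In \cite{ACKJT} it is combined with Theorem~\ref{thm:old} to give, for $k\ge3$ and $n\ge4$,
\begin{equation}\label{eq:oldcolour}
\chi_k(G)\le1+\lambda_1^k-\delta(G)\frac{\lambda_1^{k-2}-1}{\lambda_1-1}.
\end{equation}
The results of Section~\ref{sec:radius} strengthen this as follows.

\begin{theorem}\label{thm:colour}
Let $G$ be a connected graph of order $n\ge3$ and let $k\ge3$.
\begin{enumerate}[$(i)$]
\item If $\lambda_1\ge1+\sqrt3$, then $\chi_k(G)\le\lceil M_k(\lambda_1)\rceil$.
\item For every value of $\lambda_1$, we have $\chi_k(G)\le1+\lambda_1^2+(\lambda_1^2-\delta(G))\sum_{i=1}^{k-2}(\lambda_1-1)^i$.
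\end{enumerate}
\end{theorem}

\begin{proof}
Assertion $(ii)$ follows from Theorems~\ref{thm:mindeg} and~\ref{thm:wilf}. For $(i)$, Theorems~\ref{thm:main} and~\ref{thm:wilf} give $\chi_k(G)\le1+M_k(\lambda_1)$, and it suffices to exclude equality. If equality holds, then $G$ is regular of degree $d=\lambda_1\ge3$ and has girth at least $2k+1$. The graph $G^k$ is not a cycle, since its degrees exceed $2$, so it is complete of order $1+M_k(d)$. Then $G$ is a Moore graph with $d\ge3$ and $k\ge3$, contrary to \cite{BI,Damerell}.
\end{proof}

Bonamy and Bousquet \cite{BB} proved that $\chi_k(G)\le M_k(\Delta)-1$ when $k\ge3$ and $\Delta=\Delta(G)\ge3$. Since $\lambda_1\le\Delta$, the bound in Theorem~\ref{thm:colour}$(i)$ never exceeds theirs by more than one colour. When $\lambda_1$ is of order $\sqrt\Delta$ and $k$ is fixed, it has order $\Delta^{k/2}$ instead of $\Delta^k$. Table~\ref{table:compare} compares it with \eqref{eq:oldcolour}.

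\begin{table}[ht]
\centering
\begin{tabular}{l c c c c}
\hline
 & $k=3$ & $k=4$ & $k=5$ & $k=10$\\
\hline
Inequality \eqref{eq:oldcolour}, in its best case $\delta(G)=3$ & 25 & 70 & 205 & 49210\\
Theorem~\ref{thm:colour}$(i)$ & 21 & 45 & 93 & 3069\\
\hline
\end{tabular}
\caption{Upper bounds for $\chi_k(G)$ when $\lambda_1(G)=3$}
\label{table:compare}
\end{table}

The colouring number $\chi_{\col}(H):=1+\max_{H'\subseteq H}\delta(H')$ is also at most $1+\lambda_1(H)$, with equality for regular $H$. Under the hypotheses of Theorem~\ref{thm:main} we therefore have $\chi_{\col}(G^k)\le1+M_k(\lambda_1)$, with the same extremal graphs as in that theorem. In particular, $1+M_k(\lambda_1)$ bounds the list chromatic number and the paint number of $G^k$.

\subsection{Upper bound for the order of a graph of given diameter}

Let $G$ have order $n$ and diameter $k$. Besides the inequality $n\le1+\lambda_1^k$, Cioab\u{a}, van Dam, Koolen and Lee \cite{CvDKL} gave a sharper estimate for $k=3$ and drew the parallel with the degree--diameter problem. We now prove the Moore bound in terms of $\lambda_1$, claiming novelty only for $k\ge4$. Only the all-ones vector is needed as a test vector, so the threshold $1+\sqrt3$ disappears.

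\begin{theorem}\label{thm:order}
Let $G$ be a connected graph of order $n$ and diameter $k\ge3$. Then
\[
n\le1+\lambda_1\sum_{i=0}^{k-1}(\lambda_1-1)^i,
\]
with equality if and only if $G\cong C_{2k+1}$.
\end{theorem}

\begin{proof}
The cycle $C_{2k+1}$ attains the bound, as $M_k(2)=2k$. For a general graph we distinguish two cases.

\textbf{Case 1:} $\lambda\ge2$. ~ The graph $G^k$ is complete, so Lemmas~\ref{lem:pairs} and~\ref{lem:positive}$(ii)$ give
\[
n(n-1)=\one^\top A(G^k)\one\le nM_k(\lambda)-c_k\sum_{u\in V(G)}\deg(u)\bigl(\deg(u)-\lambda\bigr)^2 .
\]
This proves the inequality. In the case of equality, $G$ is regular and hence a Moore graph. By \cite{BI,Damerell} its degree is $2$, so $G\cong C_{2k+1}$.

\textbf{Case 2:} $\lambda<2$. ~ We show that $M_k(\lambda)>n-1$. By Smith's classification \cite{Smith} (see \cite[Section~3.1]{BH}), $G$ is the path $P_n$ or one of the Dynkin diagrams $D_n$, $E_6$, $E_7$, $E_8$. In these cases $\lambda=2\cos(\pi/h)$ with $h=n+1$, $2n-2$, $12$, $18$, $30$, respectively. Put $\varepsilon:=2-\lambda\le\pi^2/h^2$. Bernoulli's inequality gives $\lambda\mu^i\ge2-(2i+1)\varepsilon$, and thus
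\[
M_k(\lambda)\ge2k-\varepsilon k^2\ge2k-\frac{\pi^2k^2}{h^2}.
\]
If $G$ is not a path, then $n=k+2$ and $h\ge2k+2$. The last fraction is then less than $2$ for $k=3$ and less than $3$ for all $k$, so $M_k(\lambda)>k+1$.

If $G$ is a path, then $n=k+1$ and $h=k+2$. For $k\ge6$ we have $\pi^2k<(k+2)^2$, so $M_k(\lambda)>k$. For $k=3$ we have $\lambda=(1+\sqrt5)/2$ and $M_3(\lambda)=1+\sqrt5>3$. For $k\in\{4,5\}$ we have $\lambda\ge\sqrt3$, and it remains to note that $M_4(\sqrt3)>4.6$ and $M_5(\sqrt3)>5.1$.
\end{proof}

Theorem~\ref{thm:order} may be compared with the theorem of Alon, Hoory and Linial \cite{AHL}, in which the average degree replaces the minimum degree in the Moore lower bound for graphs of given girth.

\section{Consequences for the spectral Wegner conjecture}\label{sec:wegner}

Following \cite{ACKJT}, let $\omega_\lambda(k,r)$ and $\chi_\lambda(k,r)$ be the largest values of $\omega_k(G)$ and $\chi_k(G)$ among graphs with $\lambda_1(G)\le r$. It is conjectured there that the two always agree, and this is proved for $k\le2$ and for $r\le\sqrt{2+\sqrt5}$. We do not settle the conjecture, but we can narrow the range in which both quantities lie.

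\begin{corollary}\label{cor:wegner}
For every integer $k\ge3$ and every real $r\ge3$,
\[
\omega_\lambda(k,r)\le\chi_\lambda(k,r)\le\lceil M_k(r)\rceil .
\]
\end{corollary}

\begin{proof}
It is enough to consider a connected graph $G$ of order at least $3$ with $\lambda_1\le r$. If $\lambda_1\ge1+\sqrt3$, use Theorem~\ref{thm:colour}$(i)$ and the monotonicity of $M_k$ on $[1,\infty)$. Otherwise $\lambda_1^2<7.5$ and $\lambda_1-1<\sqrt3$, so Theorem~\ref{thm:colour}$(ii)$ gives
\[
\chi_k(G)\le8.5+6.5\sum_{i=1}^{k-2}3^{i/2}<9+6\sum_{i=1}^{k-2}2^i=M_k(3)\le M_k(r).\qedhere
\]
\end{proof}

We close with two situations in which known constructions come close to this bound.

\textbf{Cubes with $r=3$:} There is a cubic graph of diameter $3$ on $20$ vertices \cite{Elspas}. Hence
\[
20\le\omega_\lambda(3,3)\le\chi_\lambda(3,3)\le21,
\]
while \eqref{eq:oldcolour} gives only $\chi_\lambda(3,3)\le27$.

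\textbf{Polarity graphs of generalised polygons:} Let $k=3$ and let $q$ be an odd power of $2$, or let $k=5$ and let $q$ be an odd power of $3$. Delorme \cite{Delorme} obtained graphs of maximum degree $q+1$, diameter $k$ and order $1+q+\dots+q^k$. With $r=q+1$, Corollary~\ref{cor:wegner} and \eqref{eq:expansion} yield
\[
r^k-(k-1)r^{k-1}-O(r^{k-2})\le\omega_\lambda(k,r)\le\chi_\lambda(k,r)\le r^k-(k-2)r^{k-1}+O(r^{k-2}).
\]
Along these sequences both parameters are therefore $r^k-\Theta(r^{k-1})$. Thus, for $k=3$ and $k=5$, the second term of the bound in Theorem~\ref{thm:colour}$(i)$ also has the correct order of magnitude.

\end{document}
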